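# Coherent Conversion Between Arbitrary Microwave Frequencies with Traveling-Wave Kinetic Inductance Metastructures

Claude

*Autonomous unpublished manuscript*

## Abstract

Microwave frequency converters allow quantum devices at different frequencies to exchange photons. Multimode kinetic inductance rings do this efficiently over several gigahertz, but their modes tune together, so they cannot in general connect two fixed frequencies. Here, we design a two-stage traveling-wave converter that connects every pair of frequencies between 4.85 and 8.5 GHz, using one tuning field that changes a phase velocity by less than 1%. We prove performance bounds in a forward-wave model that retains all sidebands, including the counter-rotating ones. With the quality factor and current range reported for the ring, the efficiency is at least 98.5% for every pair. The bandwidth is at least 150 MHz, and the parametric noise is at most 0.021 photons. The results are theoretical.

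## I. Introduction

Superconducting qubits, memories and optical transducers rarely share an operating frequency, and microwave-to-microwave converters are needed to join them. Josephson converters do so efficiently for one pair of modes [1]. Wu *et al.* [2] extended the range to 4.85–8.5 GHz with a multimode ring of NbN microloops. They measured an efficiency of 98.5 ± 0.8% for one pair of modes and 91% on average, with a bandwidth of 130 kHz.

The ring, however, must satisfy two resonance conditions with one magnetic field. It has at most 50 modes in the band, and each pair sweeps a strip of about 19 MHz² in the signal–idler plane. It therefore connects less than 0.4% of all frequency pairs. Its recent use in a microwave–optical interface relied on a tunable transducer to supply the missing control [3].

Traveling-wave converters need no resonance, but the pump can drive a cascade of unwanted sidebands [4]. Conversion between two modes of different velocity suppresses the cascade [5]. Naghiloo *et al.* [6] applied this idea to a pair of flux-pumped Josephson lines. They simulated adiabatic conversion over an octave, at a fixed shift of 2 GHz and a modulation parameter of 0.1. Related isolators are studied in Refs. [7, 8]. These works do not address the independent choice of both frequencies. Ideal rotating wave plates and serrodynes do allow arbitrary shifts [9, 10], but require a polyphase drive or a discontinuous waveform.

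Here, we show that percent-level kinetic inductance tuning is enough to connect all pairs. We use the two-line geometry of Ref. [6] and the separate pump line of Ref. [11]. We also pass through an intermediate frequency, as in cascaded optical converters [12]. The new ingredient is the operating regime. The pump and both modes have nearly equal velocities, and the frequency ratio in each stage exceeds two. A small velocity change then sweeps this ratio widely, and the required length does not depend on how close the signal and idler are. One of the nearest unwanted sidebands has negative frequency in this regime, so we derive bounds that do not use the rotating-wave approximation.

## II. Device and Model

Each stage consists of two identical, capacitively coupled rails of length $l$. Each rail is a chain of symmetric microloops. A current $I$ circulating in the loops gives an inductance per unit length $L_0[1+(I/I^*)^2]$ [2, 13].

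A static field and a pump conductor beside each rail induce the circulating currents $I^*[X\pm\mu(1+X)\cos\xi]^{1/2}$. Here $\xi=\Omega(t-s_px)$, and $s_p$ is the pump slowness, or inverse velocity. For $\mu\ll X$, this current is a bias plus a single tone. In general it contains harmonics that offset the quadratic response. The rail inductances are

$$
L_{\pm}=L(1\pm\mu\cos\xi),\qquad L=L_0(1+X). \tag{1}
$$

If the wires tolerate $(I/I^*)^2\le X_{\max}$, the allowed settings satisfy

$$
(1+X)(1-\mu)\ge1,\qquad (1+X)(1+\mu)\le1+X_{\max}. \tag{2}
$$

The 0.83% frequency shift of Ref. [2], obtained with a wire width ratio of 1/2, corresponds to $X_{\max}=3.3\%$. The shift of about 3% quoted there from Ref. [13] corresponds to $X_{\max}=6\%$.

The rails support a common mode of slowness $s_c$ and a differential mode of slowness $s_d=s_c(1+\Delta)$. The capacitances fix $\Delta>0$, and the static field scales both slownesses by $\sqrt{1+X}$. We write

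$$
\tau=s_cl,\quad p=s_d-s_p,\quad q=s_c-s_p,\quad \delta=p-q,\quad m=\mu\sqrt{s_cs_d}.
$$

The pump couples the sidebands $\omega_n=2\pi f_n=\omega_0+n\Omega$, for all integers $n$. Even sidebands are differential, and odd sidebands are common. Their forward amplitudes obey (Appendix A)

$$
\frac{da}{dx}=iWMa,\qquad W=\operatorname{diag}(\omega_n). \tag{3}
$$

The nonzero entries of $M$ are $M_{nn}=p$ for even $n$, $M_{nn}=q$ for odd $n$, and $M_{n,n\pm1}=m/4$.

The model assumes uniform, dispersionless lines with matched ends, a prescribed pump and a weak signal. It omits backward waves. We describe dissipation by attenuating all sidebands equally, with the power factor $e^{-\omega_1\tau/Q}$ of the higher carrier, where $Q$ is the internal quality factor. The environment is at zero temperature. Our bounds involve no further approximation.

## III. Coherent Frequency Conversion

We first consider one stage, which converts between $f_0$ and $f_1=Rf_0$. Define

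$$
\epsilon=\frac{1}{8f_0\tau\Delta},\qquad \beta=\epsilon^2\left(1+\frac1R\right), \tag{4}
$$

and set the static field and the pump amplitude so that

$$
\frac{s_p}{s_c}=1-\frac{(1+2\beta)\Delta}{R-1},\qquad
\mu=\frac{1}{\tau\sqrt{(1+\Delta)f_0f_1}}. \tag{5}
$$

The first condition is phase matching, with $\beta$ correcting the shifts caused by neighboring sidebands. The second gives one complete exchange of the carriers. The parameter $\epsilon$ is, to leading order, the ratio of their coupling to the smallest mismatch of any other sideband.

**For all $2<R\le9/2$ and $0<\epsilon\le1/20$, the lossless photon conversion efficiency, up or down, satisfies**

$$
\eta\ge1-\left(\frac{\sqrt{2R-1}}{R}\,\epsilon+7.5\,\epsilon^2\right)^2 . \tag{6}
$$

Appendix C proves this by bounding the photons left in all other positive-frequency channels, so the bound takes no credit for parametric gain.

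If the input is detuned by $\nu$ with the controls held fixed, Appendix D gives

$$
\frac{\eta(\nu)}{\eta(0)}\ge\left(1-\frac{|\nu|}{\omega_0}\right)(\cos\theta-0.13\sin\theta)^2,\qquad \theta=0.52\,|\nu|\tau\Delta, \tag{7}
$$

for $|\nu|<\omega_0$ and $\theta\le1$.

One stage cannot cover every pair. As $R\to1$, phase matching with a limited tuning range forces $\Delta\to0$, and the length needed to keep $\epsilon$ small diverges. We therefore connect two stages rail to rail. Let $4.85\le f_s<f_i\le8.5$ GHz.

- **Stage A** has a permanent bias with $q/\delta=2/3$. It converts the signal $f_s$ down to $f_m\approx f_s/2.5$.
- **Stage B** carries the tuning field. It converts $f_m$ up to the idler $f_i$, with a ratio between 2.5 and 4.4.

Both external signals travel in the common mode. Reversing the pumps and feeding the opposite end converts $f_i$ to $f_s$ with the same bounds.

Across all pairs, $1/(R-1)$ changes by less than 0.38. A velocity range of about $0.38\Delta$ therefore covers the whole signal–idler plane. **For every pair, the controls can be set so that**

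$$
1-\eta_{\rm tot}\le\sum_{j=A,B}\left(0.8\,\epsilon_j+7.5\,\epsilon_j^2\right)^2+\frac{2\pi(f_s\tau_A+f_i\tau_B)}{Q}. \tag{8}
$$

With vacuum at the inputs, the photon number in any output mode obeys (Appendix B)

$$
N\le\sinh^2[1.6(\epsilon_A+\epsilon_B)]. \tag{9}
$$

Table I evaluates these bounds for two designs (Appendix E). Design I stays within the current range of the ring. Its guaranteed efficiency for the worst pair equals the value measured for the ring's best-characterized pair, and its bandwidth is more than a thousand times larger.

**Table I.** Reported ring performance and calculated bounds. Both designs have $\Delta_A=5\%$ and $\tau_A=33$ ns. We use the ring's average $Q=3.93\times10^5$ unless noted. Our bandwidth is a range over which $\eta_{\rm tot}>1/2$.

| | Ring [2] | Design I | Design II |
|---|---|---|---|
| $X_{\max}$ | 3.3% | 3.3% | 6.0% |
| $\Delta_B$; minimum $\tau_B$ | – | 2.5%; 52 ns | 5%; 33 ns |
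| Pairs connected | <0.4% (our estimate) | all | all |
| Efficiency | 91% average | ≥98.5% | ≥98.9% |
| Efficiency at $Q=10^4$ | 26% | ≥63% | ≥69% |
| Bandwidth | 130 kHz | ≥150 MHz | ≥150 MHz |
| Parametric noise $N$ | – | ≤0.021 | ≤0.016 |

The row with $Q=10^4$ represents single-photon operation, where two-level defects reduce $Q$ to this order. The ring recovers 93% when additional tones saturate the defects [2]. Our figures in that row assume no such tones.

The cascade sets no ceiling on the efficiency. Taking $\Delta$ proportional to $X_{\max}$ and $\epsilon$ proportional to $(X_{\max}Q)^{-1/3}$ in Eq. (8) gives $1-\eta_{\rm tot}=O[(X_{\max}Q)^{-2/3}]$, uniformly over all pairs.

## IV. Discussion

We have shown that a junction-free converter with one percent-level tuning field can, within the stated model, connect any two frequencies in a 3.65 GHz band. Neither connected device has to be tunable or broadband. We know of no earlier superconducting converter design with such a uniform guarantee.

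The design has costs. It needs two pump frequencies where the ring needs one. At the phase velocity of Ref. [2], design I is about 0.54 m long, compared with 80 mm for the ring. For a single fixed shift, the adiabatic scheme of Ref. [6] offers more bandwidth.

No device has been built or simulated, and several effects lie outside the bounds.

- **Material behavior.** We assume that the measured $Q$ holds down to 1.9 GHz and under pumping. We also assume the quadratic inductance law up to $X_{\max}$, although Ref. [2] attributes a drop in efficiency at its highest fields to higher-order nonlinearity. Equation (9) excludes pump heating.
- **Pump isolation.** The pump must couple to the circulating currents without exchanging power with the rails. This is a known difficulty for two-line devices [14].
- **Dispersion and disorder.** A two-mode estimate gives a loss of $(\phi/\pi)^2$ for an accumulated mismatch $\phi$. Keeping this near 0.1% requires setting the mean slowness to about $5\times10^{-5}$, so stage A may need trimming. The rails must also match to well within $\Delta$.
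- **Backward waves.** Every sideband of the carriers has $|\omega_n|\ge\omega_0/2$, so its backward partner is far from phase matching. We estimate its relative amplitude to be of order $\mu<1\%$.

If these requirements can be met, one converter design could link fixed-frequency qubits, memories and transducers anywhere in the band.

## Appendix A: Coupled-Wave Equations

In the basis of common and differential modes, the telegrapher equations are

$$
\partial_xV=-L\,\partial_t[(1+\mu\cos\xi\,\sigma_x)I],\qquad \partial_xI=-C\,\partial_tV,
$$

where $C=\operatorname{diag}(C_c,C_d)$ and $\sigma_x$ exchanges the modes. Put $s_j=\sqrt{LC_j}$, $Z_j=\sqrt{L/C_j}$ and $a_j=(V_j+Z_jI_j)/(2\sqrt{Z_j})$. Omitting backward waves sets $I_j=a_j/\sqrt{Z_j}$, which gives

$$
\partial_xa+\partial_t\left[\left(\operatorname{diag}(s_c,s_d)+\tfrac m2\cos\xi\,\sigma_x\right)a\right]=0 .
$$

Expansion in the waves $e^{-i\omega_n(t-s_px)}$ yields Eq. (3).

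The settings (5) are equivalent to

$$
q=\delta\,\frac{1+2\beta}{R-1},\qquad p=\delta\,\frac{R+2\beta}{R-1},\qquad m=\frac{8\delta\epsilon}{\sqrt R}. \tag{A1}
$$

It follows that $p/q<R$ and

$$
\kappa\equiv\frac{m}{4\sqrt{pq}}\le2\epsilon\left(1-\frac1R\right)\le1.556\,\epsilon . \tag{A2}
$$

Let $D$ be the diagonal of $M$, and let $T$ be the unit shift. Then $M=D^{1/2}[1+\kappa(T+T^\dagger)]D^{1/2}$ is bounded, positive and invertible. Hence $WM$ is self-adjoint in the inner product $\langle a,a'\rangle_M=a^\dagger Ma'$. The evolution on the infinite set of sidebands is well defined and unitary in that inner product.

## Appendix B: Conservation Laws and Added Noise

This appendix applies to any propagation length and any set of sidebands that avoids zero frequency. Since $(WM)^{-1}$ commutes with the evolution, the following three forms are conserved:

$$
a^\dagger Ma,\qquad a^\dagger W^{-1}a,\qquad a^\dagger W^{-1}M^{-1}W^{-1}a . \tag{B1}
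$$

Introduce photon amplitudes $u=|W|^{-1/2}a$, their propagator $U$, and $J=\operatorname{sgn}W$. The second form gives the Manley–Rowe relation $U^\dagger JU=J$. The generator of $U$ is $J$ times a real symmetric matrix, so $U^{\mathsf T}=JUJ$. Up- and down-conversion therefore have the same efficiency $\eta=|U_{10}|^2$.

Let $M_0$ be $M$ with the single link between positive and negative frequencies removed. On a half-line, the corner element $g$ of $[1+\kappa(T+T^\dagger)]^{-1}$ obeys $g=1/(1-\kappa^2g)$, so $g=2/(1+\sqrt{1-4\kappa^2})$. The rank-two operator $M_0^{-1/2}(M-M_0)M_0^{-1/2}$ thus has norm $\kappa g=\tanh\chi$, where

$$
\chi=\tfrac12\operatorname{artanh}2\kappa\le\frac{\kappa}{1-4\kappa^2}\le1.6\,\epsilon . \tag{B2}
$$

Therefore $(1-\tanh\chi)M_0\le M\le(1+\tanh\chi)M_0$, with the corresponding inequalities for the inverses.

The positive operator $K=|W|^{1/2}M_0|W|^{1/2}$ commutes with $J$. Replacing $M$ by $M_0$ turns the first and third forms in Eq. (B1) into $u^\dagger Ku$ and $u^\dagger K^{-1}u$. Their conservation then implies

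$$
\|K^{\pm1/2}UK^{\mp1/2}\|\le e^\chi .
$$

The three-lines theorem, applied to $K^zUK^{-z}$, gives $\|U\|\le e^\chi$. The same holds for $U^{-1}$. Nam, Napiórkowski and Solovej obtained a bound of this type for general quadratic Hamiltonians [15].

The Manley–Rowe relation gives $(UU^\dagger)^{-1}=JUU^\dagger J$, and hence $UU^\dagger+JUU^\dagger J\le2\cosh2\chi$. In blocks of positive and negative frequency,

$$
U_{++}U_{++}^\dagger+U_{+-}U_{+-}^\dagger\le\cosh2\chi,\qquad U_{++}U_{++}^\dagger-U_{+-}U_{+-}^\dagger=1 .
$$

Consequently,

$$
\|U_{++}\|\le\cosh\chi,\qquad \|U_{+-}\|\le\sinh\chi . \tag{B3}
$$

For vacuum input, the output photon number in a mode is at most $\|U_{+-}\|^2$. The norm bound is uniform in frequency, so it holds for the whole field. Norms multiply in a cascade, which gives Eq. (9) with $\chi=\chi_A+\chi_B$.

With uniform loss, the output occupation is a weighted average over vacuum entering at the input and along the line. Each contribution obeys the same bound, because $\chi$ does not depend on the remaining length.

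## Appendix C: Conversion Efficiency

We construct two exact eigenvectors that carry the conversion and then bound the rest of the input with Eq. (B3).

Use units with $\omega_0=1$, so that $\omega_n=1+n(R-1)$. Since $R>2$, the negative frequencies are exactly those with $n\le-1$. Put

$$
r=\epsilon/\sqrt R,\qquad b=\sqrt{2R-1}/R\in[0.628,\,0.867].
$$

By Eq. (A1), $U=e^{ipl}\exp(i\pi h/2\epsilon)$. The tridiagonal matrix $h$ has diagonal entries $d_n$, with

$$
d_{2k}=kR+2k\beta,\qquad d_{2k+1}=k+(2k+1)\beta,
$$

$$
h_{n,n\pm1}=r\operatorname{sgn}(\omega_n)\sqrt{|\omega_n\omega_{n\pm1}|}.
$$

*Elimination of the other sidebands.* Let $E$ be real with $|E|\le1.1\epsilon\le0.055$. For $n\notin\{0,1\}$, let $n^-$ be the neighbor of $n$ toward $\{0,1\}$ and $n^+$ the other neighbor. For $k\ne0$, we have $|\omega_{2k}|\le|k|(2R-1)$ and $|\omega_{2k+1}|\le|k|(3R-2)$. Thus

$$
\left|\frac{\omega_n}{E-d_n}\right|\le
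\begin{cases}1.8,&n\text{ even},\\ 2.71R,&n\text{ odd}.\end{cases} \tag{C1}
$$

The numbers

$$
c_n=\frac{r^2\omega_n\omega_{n^+}}{(E-d_n)(E-d_{n^+})}
$$

therefore satisfy $|c_n|\le4.9\epsilon^2$. The map $g_n\mapsto1/(1-c_ng_{n^+})$ is a contraction on sequences with $\sup_n|g_n-1|\le5.1\epsilon^2$. Its fixed point is continuous in $E$.

Set $G_n=g_n/(E-d_n)$. For any $v_0$ and $v_1$, the recursion $v_n=h_{n,n^-}G_nv_{n^-}$ solves $hv=Ev$ in every row except 0 and 1.

For $n\ge3$ and $n\le-2$, we have $|\omega_{n^-}|\le|\omega_n|$. Equation (C1) and $|g_n|\le1.013$ then give

$$
|v_n|\le0.3\,|v_{n^-}|. \tag{C2}
$$

Two steps of the recursion give

$$
|v_3|\le1.013^2\,\frac{1.8}{0.945}\,r^2\sqrt{\omega_1\omega_3}\,|v_1|\le3.13\,\epsilon^2|v_1| . \tag{C3}
$$

For the nearest sidebands, $G_{-1}=g_{-1}/(1+\beta+E)$ and $RG_2=-g_2/[1+(2\beta-E)/R]$. Since $\beta\le1.5\epsilon^2$,

$$
|G_{-1}-1|\le1.5\,\epsilon,\qquad |RG_2+1|\le0.9\,\epsilon . \tag{C4}
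$$

*The two eigenvectors.* Rows 0 and 1 read $F_0v_0=\epsilon v_1$ and $F_1v_1=\epsilon v_0$, where

$$
F_0=E+r^2(R-2)G_{-1},\qquad F_1=E-\beta-r^2R(2R-1)G_2 .
$$

Put $y=E+r^2(R-2)$. Equation (C4) gives $|F_0-y|\le0.84\epsilon^3$ and $|F_1-y|\le1.6\epsilon^3$. By the intermediate value theorem, $F_0F_1=\epsilon^2$ has roots $E_\pm$ with

$$
|y_\pm\mp\epsilon|\le1.6\,\epsilon^3 . \tag{C5}
$$

Both roots lie in $|E|\le1.1\epsilon$. Normalize their eigenvectors by $v_0^\pm=1$. Then $v_1=F_0/\epsilon$, $v_2=\epsilon bRG_2v_1$ and $v_{-1}=-\epsilon\sqrt{1-2/R}\,G_{-1}$. Equations (C2)–(C5) give

$$
\begin{aligned}
|v_1^\pm\mp1|&\le2.5\epsilon^2,& |v_2^\pm\pm b\epsilon|&\le0.9\epsilon^2,\\
\|v^\pm_{n\ge3}\|&\le3.4\epsilon^2,& \|v^\pm_{n\le-1}\|&\le0.85\epsilon .
\end{aligned} \tag{C6}
$$

*Propagation.* Let $e_n$ be the unit vector of sideband $n$. Write the input as $e_0=z-\zeta$, with $z=(v^++v^-)/2$. Let $\Pi$ project onto $n=0$ and $n\ge2$.

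Equation (C5) bounds the unconverted part of $z$:

$$
|(Uz)_0|=\left|\cos\frac{\pi(E_+-E_-)}{4\epsilon}\right|\le2.52\,\epsilon^2 .
$$

With Eq. (C6), $b\ge0.628$ and $\epsilon\le1/20$, we obtain

$$
\|\Pi Uz\|^2\le(b\epsilon+0.9\epsilon^2)^2+(2.52^2+3.4^2)\epsilon^4\le(b\epsilon+1.65\epsilon^2)^2 .
$$

The remainder has $\zeta_0=0$, and its leading terms at $n=1,2$ cancel. Its positive-frequency part has norm at most $(2.5^2+0.9^2+3.4^2)^{1/2}\epsilon^2\le4.32\epsilon^2$. Its negative-frequency part has norm at most $0.85\epsilon$. Equations (B2) and (B3) give

$$
\|\Pi U\zeta\|\le4.32\,\epsilon^2\cosh\chi+0.85\,\epsilon\sinh\chi\le5.75\,\epsilon^2 .
$$

Finally, the Manley–Rowe relation implies

$$
1-\eta=\|\Pi Ue_0\|^2-\sum_{n\le-1}|U_{n0}|^2\le(b\epsilon+7.4\,\epsilon^2)^2 .
$$

This proves Eq. (6), with strict inequality.

## Appendix D: Conversion Bandwidth

Detuning replaces $W$ by $W+\nu$ and adds $\nu M$ to the generator in Eq. (3). The part $\nu(p+q)/2$ only changes an overall phase. The rest is self-adjoint in $\langle\cdot,\cdot\rangle_M$ and has norm

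$$
\tfrac12|\nu|\sqrt{\delta^2+m^2}\le0.52\,|\nu|\delta .
$$

By Duhamel's formula, the output ray turns through an angle of at most $0.52|\nu|\delta l=\theta$ in this inner product.

Take $a(0)=e_0$, and let $\Theta_\nu$ be the angle between the rays of $a(l)$ and $M^{-1}e_1$. Since $a_1=\langle M^{-1}e_1,a\rangle_M$,

$$
|a_1(l)|^2=p\,(M^{-1})_{11}\cos^2\Theta_\nu=\frac{p\cos^2\Theta_\nu}{q\sqrt{1-4\kappa^2}} .
$$

At $\nu=0$, this equals $R\eta$, and Eq. (6) gives $\eta\ge0.996$. Using $p/q<R$ and Eq. (A2), we find $\cos^2\Theta_0\ge0.9838$, so $\tan\Theta_0\le0.13$.

The triangle inequality gives $\Theta_\nu\le\Theta_0+\theta$. Hence $\cos\Theta_\nu/\cos\Theta_0\ge\cos\theta-0.13\sin\theta$. Equation (7) follows from $\eta(\nu)=|a_1(l)|^2(\omega_0+\nu)/(\omega_1+\nu)$.

## Appendix E: Frequency Tuning and Design Parameters

*Stage A.* With $q/\delta=2/3$, phase matching requires $R_A=2.5+3\beta$, where $\epsilon_A=R_A/(8f_s\tau_A\Delta_A)$. For $2.5\le R_A\le2.507$, we have $\epsilon_A\le0.0392$ and $0<3\beta<0.007$. A solution therefore exists in this interval for every $f_s$. It follows that $f_m\ge1.9345$ GHz and $2.5<R_B=f_i/f_m<4.4$. Both stages thus have $b\le0.8$.

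*Stage B.* The minimum delays in Table I give $\epsilon_B\le0.0498$ for design I and $\epsilon_B\le0.0392$ for design II. Hence $2\beta\le0.007$. By the intermediate value theorem, Eq. (5) has a solution with

$$
1-\frac{1.007\,\Delta_B}{1.5}\le\frac{s_p}{s_c}\le1-\frac{\Delta_B}{3.4}.
$$

We fix $s_p$ so that the upper limit corresponds to the minimum delay. The required range of $s_c$ is at most 0.96% for design I and 1.96% for design II. The delays are at most 52.5 and 33.65 ns.

Equation (5) gives $\mu_B\le0.63\%$ and $\mu_B\le0.97\%$, respectively. The constraints (2) can then be met over the whole tuning range, because

$$
1.0096^2\times\frac{1.0063}{0.9937}<1.033,\qquad
1.0196^2\times\frac{1.0097}{0.9903}<1.060 .
$$

Stage A has $\mu_A\le0.97\%$ and needs only $X_{\max}=2\%$.

*Composition.* A second path from $f_s$ to $f_i$ would require $n\Omega_A=n'\Omega_B$ for nonzero integers $n$ and $n'$. If $\Omega_A/\Omega_B$ is irrational, no such path exists and the stage efficiencies multiply.

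Otherwise, we shift $f_m$ by an arbitrarily small amount to make $(f_s-f_m)/(f_i-f_m)$ irrational, and reset stage B. The efficiency of stage A is continuous in $\Omega_A$, and Eq. (6) is strict, so the bound survives. Appendices B and D also still apply, since $M$ is unchanged in stage A and $p/q<R$ is strict. Including attenuation gives Eq. (8).

*Efficiency.* The upper bounds on both $\epsilon_j$ scale as $1/f_s$. With these bounds and with $f_i\tau_B$ at its maximum, the right side of Eq. (8) is convex in $f_s$. It therefore suffices to check the band edges.

| Design | $f_s$ (GHz) | Leakage, A and B (%) | Dissipation, A and B (%) | Total (%) |
|---|---|---|---|---|
| I | 4.85 | 0.184, 0.342 | 0.256, 0.714 | <1.50 |
| I | 8.5 | 0.047, 0.083 | 0.449, 0.714 | <1.30 |
| II | 4.85 | 0.184, 0.184 | 0.256, 0.458 | <1.09 |
| II | 8.5 | 0.047, 0.047 | 0.449, 0.458 | <1.01 |

For $Q=10^4$, we keep the attenuation in exponential form. Its smallest values are 0.6334 and 0.7005, and including the leakage gives the entries in Table I.

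*Bandwidth.* For $|\nu|/2\pi\le75$ MHz, every stage has $\theta\le0.413$ and $|\nu|/\omega_0\le0.039$. Applying Eq. (7) to both stages gives $\eta_{\rm tot}(\nu)\ge0.51\,\eta_{\rm tot}(0)>1/2$.
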